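\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\GP}{\Gamma\mathrm{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathfrak A}

\begin{document}

\title{The Higher Homotopy Groups of Permutation Products and Fat Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallel and Taamallah computed the fundamental groups of permutation products $X^n/\Gamma$ and of fat diagonals in symmetric products. We find the exact range of degrees in which their formulas extend to higher homotopy groups. For transitive $\Gamma$ and $k\notin\{3,4,5\}$, one has $\pi_i(X^n/\Gamma)\cong H_i(X;\Z)$ for all $1\le i\le k$ and all connected CW complexes $X$ if and only if $\Gamma$ is $k$-transitive and $k<n$. This equivalence fails for each of $k=3,4,5$, and we characterize the exceptions. Intransitive groups are treated as well. For configurations of $n$ points having a point of multiplicity at least $d$, where $2\le d\le n/2$, the optimal range is $i\le\lfloor n/d\rfloor+\lceil n/d\rceil-3$.
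\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the homotopy groups of permutation products and fat diagonals are given by the homology of the underlying space. Throughout, $X$ is a based connected CW complex, topologies are compactly generated, and homology has integer coefficients unless otherwise indicated.

A subgroup $\Gamma$ of $\Sy_n=\Aut(\Omega)$, $\Omega=\{1,\dots,n\}$, permutes the factors of $X^n$, and the quotient $\GP^nX$ is called a \textit{permutation product}. Suppose $\Gamma$ has $f$ fixed points and $r$ non-trivial orbits $\Omega_1,\dots,\Omega_r$. The main theorem of Kallel and Taamallah \cite[Theorem 1.1]{kt}, which extends work of Smith \cite{smith} and of Dold and Puppe \cite[12.15]{dp}, reads
$$\pi_1(\GP^nX)\cong\pi_1(X)^f\times H_1(X)^r .$$

Higher homotopy groups are classically understood for the symmetric products $\SP^nX=X^n/\Sy_n$. Dold and Thom \cite{dt} proved that $\pi_i(\SP^\infty X)\cong H_i(X)$ for $i\ge1$. If $X$ is $m$-connected with $m\ge1$, then $\pi_i(\SP^nX)\cong H_i(X)$ for $1\le i\le m+2n-1$; see \cite{dp} and \cite[Theorem 5.9]{kt}. The symmetric products of a wedge of circles are homotopy equivalent to skeleta of a torus \cite{ong}. For other groups $\Gamma$ the homology of $\GP^nX$ is described by Dold \cite{dold}, but we know of no general extension of the displayed formula beyond degree one.

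Say that $\Gamma$ is \textit{$k$-full} if each $\Omega_j$ has more than $k$ points and $\Gamma$ has the same orbits on $\Omega^k$ as $\Aut(\Omega_1)\times\dots\times\Aut(\Omega_r)$. Every group is $1$-full, so the theorem of Kallel and Taamallah is the case $k=1$ of the following result, proved in \S\ref{permprod}.

\begin{theorem}\label{main0}
Let $\Gamma\subset\Sy_n$ and $k\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every connected CW complex $X$,
$$\pi_i(\GP^nX)\cong\pi_i(X)^f\times H_i(X)^r\qquad\text{for }1\le i\le k.$$
\item[(ii)] $\Gamma$ is $k$-full, and $H_i(\GP^n(\bigvee^nS^1))$ is torsion free for $i\le k$.
\end{enumerate}
If $k\notin\{3,4,5\}$, these conditions hold if and only if $\Gamma$ is $k$-full. For each $k\in\{3,4,5\}$ they fail for some $k$-full group.
\end{theorem}

As a first new case: \textit{if $\Gamma$ is transitive and $n\ge3$, then $\pi_2(\GP^nX)\cong H_2(X)$ for all connected $X$ exactly when $\Gamma$ is $2$-transitive}.

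For transitive groups the three exceptional degrees can be settled as well. Let $t(\Gamma)$ be the largest $k<n$ for which $\Gamma$ is $k$-transitive, and let $\rho(\Gamma)$ be the largest $k$ for which (i) holds. For $S\subset\Omega$, write $\Gamma^S$ for the group induced on $S$ by the setwise stabilizer of $S$.

\begin{theorem}\label{main1}
Let $\Gamma\subset\Sy_n$ be transitive, $n\ge2$. Then $\rho(\Gamma)=t(\Gamma)$, with exactly the following exceptions, for which $\rho(\Gamma)=t(\Gamma)-1$.
\begin{enumerate}
\item[(a)] $t(\Gamma)=3$, and for some $S$ with $|S|\ge4$ the group $\Gamma^S$ is not generated by those of its elements which are not $|S|$-cycles.
\item[(b)] $\Gamma$ is one of the Mathieu groups $M_{11}$, $M_{12}$, $M_{24}$, acting on $11$, $12$, $24$ points respectively.
\end{enumerate}
\end{theorem}

Case (a) occurs infinitely often, and it shows that enlarging a group can shorten the range: $\rho(PGL_2(32))=3$ while $\rho(P\Gamma L_2(32))=2$ (Example \ref{projective}). The Mathieu groups are the subject of \S\ref{mathieu}. Theorem \ref{main1}, and the sufficiency of $k$-fullness for $k\ge6$ in Theorem \ref{main0}, use the following consequence of the classification of finite simple groups \cite{cameron}: a $4$-transitive group is symmetric, alternating, or one of $M_{11},M_{23}$ (with $t=4$) and $M_{12},M_{24}$ (with $t=5$).

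We then turn to the \textit{fat diagonal} $B_d(X,n)\subset\SP^nX$, which consists of the configurations in which some point has multiplicity at least $d$. By \cite[Theorem 1.2]{kt} its fundamental group is $H_1(X)$ when $d\le n/2$, whereas $B_d(X,n)\cong X\times\SP^{n-d}X$ when $d>n/2$. Kallel and Saihi \cite{ks} later obtained a sharp homotopical range for the complement of $B_d(X,n)$. In \S\ref{fat} we obtain one for the fat diagonal itself.

\begin{theorem}\label{main2}
If $2\le d\le n/2$, then for every connected CW complex $X$,
$$\pi_i(B_d(X,n))\cong H_i(X)\qquad\text{for }1\le i\le\lfloor n/d\rfloor+\lceil n/d\rceil-3 .$$
For every such $n$ and $d$ the formula fails in the next degree when $X=S^1$.
\end{theorem}

The isomorphisms in these theorems are induced by natural maps. When $X$ is $m$-connected they hold in $m$ further degrees (Proposition \ref{reduction}); we do not claim that this increment is optimal.

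\section{A sample of orbit spaces}\label{sample}

Let $G$ be a group of permutations of a finite set $S$, let $I=[0,1]$, and put
$$h_i(G)=H_i(I^S/G,\partial I^S/G).$$
This is the reduced homology of the one-point compactification of $\R^S/G$. Closely related quotients of Coxeter complexes are studied in invariant theory \cite{gs,hersh,bsm}.

Let $\omega$ be the number of orbits of $G$, and let $\Sigma$ be the unit sphere in the orthogonal complement of the fixed subspace of $\R^S$. Splitting off that subspace gives
\begin{equation}\label{susp}
h_i(G)\cong\tilde H_{i-\omega-1}(\Sigma/G).
\end{equation}
We count fixed points as cycles. An element of $G$ with $\ell$ cycles then fixes a subsphere of $\Sigma$ of dimension $\ell-\omega-1$. Let $N(G)$ be the normal subgroup generated by the elements with more than $\omega$ cycles. A \textit{Young} subgroup is the product of the symmetric groups on the blocks of a partition of $S$.

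\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $h_i(G)$ is finite for $i\ne|S|$. If $G=1$, then $h_*(G)$ is $\Z$, concentrated in degree $|S|$.
\item[(b)] If $G$ contains a transposition, then $h_*(G)=0$.
\item[(c)] If $G\ne1$, then $h_i(G)=0$ for $i\le\omega+1$.
\item[(d)] If $|S|\ge\omega+3$, then $h_{\omega+2}(G)$ is the abelianization of $G/N(G)$. If moreover $\omega=1$, then $G/N(G)$ is trivial or of prime order.
\item[(e)] If $H\subset G$ has index prime to $p$ and $i<|S|$, then $h_i(H)\to h_i(G)$ is onto on $p$-primary parts.
\item[(f)] If $Y\ne1$ is a Young subgroup with even part $Y^+$, then there is a homeomorphism $\R^S/Y^+\cong\R^{|S|}$ under which $Y/Y^+$ acts by a reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (e) follow from the transfer \cite[III.2]{bredon}.

(b) The transpositions in $G$ generate a normal Young subgroup $Y$. The quotient $\R^S/Y$ is a closed chamber $D$, on which $G/Y$ acts linearly. Averaging gives an invariant vector $v$ in the interior of $D$. The map $D\times[0,\infty)\to D$, $(x,s)\mapsto x+sv$, is proper, so it extends to an equivariant contraction of the one-point compactification of $D$.

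(c) Either $G$ is generated by a transposition, or $\Sigma$ is connected and (\ref{susp}) applies.

(d) Here $\Sigma$ is simply connected. By Armstrong's theorem \cite{armstrong}, $\pi_1(\Sigma/G)$ is the quotient of $G$ by the subgroup generated by the elements having a fixed point, and this subgroup is $N(G)$. If $\omega=1$, then $N(G)$ contains the stabilizer of every point of $S$, so $G/N(G)$ permutes the $N(G)$-orbits regularly. An element outside $N(G)$ is an $|S|$-cycle and therefore generates $G/N(G)$.

(f) A chamber of $Y$ is homeomorphic to a closed half-space, and $\R^S/Y^+$ is its double.
\end{proof}

\begin{example}\label{cyclic}
If $G=\Z_p$ acts regularly and $p\ge5$ is prime, then $\Sigma/G$ is a lens space of dimension $p-2$. Thus $h_3(G)=\Z_p$ and $h_4(G)=0$, however large $p$ is. If $G=\Z_4$ is generated by a $4$-cycle in $\Sy_5$, then $\omega=2$ and $h_4(G)=\Z_2$. Low-dimensional torsion of this kind causes the exceptions in Theorem \ref{main1}.
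\end{example}

\section{Reduction to Wedges of Circles}\label{wedges}

Fixed points of $\Gamma$ split off as a factor: $\GP^nX=X^f\times\GP^{n-f}X$. Removing them affects neither condition of Theorem \ref{main0}, so from now on we assume $f=0$. We study the natural maps
$$\mu:\GP^nX\longrightarrow(\SP^\infty X)^r,\qquad \iota:B_d(X,n)\longrightarrow\SP^\infty X,$$
where $\mu$ adds up the coordinates within each orbit and $\iota$ is the inclusion. A map is \textit{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and onto on $\pi_c$. The next result is an instance of the standard method of free simplicial resolutions.

\begin{proposition}\label{reduction}
Let $\eta:T\to T'$ be either $\mu$ or $\iota$. If $\eta_W$ is $c$-connected for every wedge of circles $W$, then $\eta_X$ is $(c+m)$-connected for every $m$-connected CW complex $X$, $m\ge0$.
\end{proposition}

\begin{proof}
The functors $T$ and $T'$ preserve based homotopies. They can also be applied degreewise to pointed simplicial sets. They commute with geometric realization, since they are built from finite limits and from colimits.

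We may assume $X=|K|$, where $K$ has a single simplex in each dimension $\le m$. The Kan loop group $\mathbb G$ of $K$ is a simplicial group such that $\mathbb G_p$ is free for all $p$ and trivial for $p<m$. The diagonal of the bisimplicial set formed by the nerves of the $\mathbb G_p$ is weakly equivalent to $K$ \cite[Chapter V]{gj}. Hence $\eta_X$ is equivalent to the realization of the simplicial map
$$\eta_p:T(B\mathbb G_p)\longrightarrow T'(B\mathbb G_p).$$
Each $B\mathbb G_p$ is homotopy equivalent to a wedge of circles, so $\eta_p$ is $c$-connected. For $p<m$ it is a map between points. Thus $\eta_p$ is $(c+m-p)$-connected for all $p$, and this implies that the realization is $(c+m)$-connected \cite[Lemma 2.4]{erw}. (Fat and ordinary realizations are equivalent here, as we are realizing bisimplicial sets.)
\end{proof}

For a wedge of circles we argue with local coefficients. By the relative Hurewicz theorem for universal covers, a map of connected complexes which is bijective on $\pi_1$ is $c$-connected if its relative homology with coefficients in $L=\Z[\pi_1]$ vanishes in degrees $\le c$. Suppose a complex $Z$ is obtained from $Z'$ by attaching \textit{contractible} complexes $D_\alpha$ along subcomplexes $D'_\alpha$. Then $L$ is trivial on each $D_\alpha$, with free abelian fibre $L_0$, and excision gives
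\begin{equation}\label{untwist}
H_*(Z,Z';L)\cong\bigoplus_\alpha H_*(D_\alpha,D'_\alpha)\otimes L_0 .
\end{equation}

\section{The Homotopy Groups of Permutation Products}\label{permprod}

Let $W=\bigvee_{a\in A}S^1_a$. A \textit{colouring} is a function $c:S\to A$ defined on a subset $S\subset\Omega$, and its \textit{size} is $|S|$. The group $\Gamma$ acts on colourings. We write $G_c$ for the group induced on $S$ by the stabilizer of $c$. The \textit{content} of $c$ is the family $\nu$ of integers $\nu_{j,a}=|c^{-1}(a)\cap\Omega_j|$. Thus $G_c$ lies in the Young subgroup $Y_\nu=\prod\Sy_{\nu_{j,a}}$.

Filter $\GP^nW$ by the subspaces $F_s$ where at most $s$ coordinates differ from the basepoint. Then $F_s$ is obtained from $F_{s-1}$ by attaching a cone $I^S/G_c$ along $\partial I^S/G_c$ for each orbit $[c]$ of colourings of size $s$. Likewise $(\SP^\infty W)^r$ is built from cones $I^s/Y_\nu$, one for each finitely supported family $\nu$ of non-negative integers with sum $s$. On these cones $\mu$ is the quotient map, and it induces
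$$\phi_i:\bigoplus_{[c]}h_i(G_c)\longrightarrow\bigoplus_\nu h_i(Y_\nu).$$
By Lemma \ref{basic}, $h_*(Y_\nu)$ is zero unless all $\nu_{j,a}\le1$, in which case it is $\Z$ in degree $s$.

\begin{lemma}\label{compare}
The map induced by $\mu_W$ on $H_i$ is isomorphic to $\phi_i$. Moreover, for $k\ge1$, the map $\mu_W$ is $(k+1)$-connected if and only if $\phi_i$ is bijective for $i\le k$ and onto for $i=k+1$. In all cases $\mu_W$ is bijective on $\pi_1$.
\end{lemma}

\begin{proof}
The first statement is Dold's splitting \cite{dold}, which we recall. View $W$ as a simplicial set and write $\Z[W]=\Z{*}\oplus\bigoplus_aM_a$, where $M_a$ is spanned by the differences $x-*$ with $x\in S^1_a$. Then
$$\Z[\GP^nW]=(\Z[W]^{\otimes n})_\Gamma=\bigoplus_{[c]}\Big(\bigotimes_{x\in S}M_{c(x)}\Big)_{G_c},$$
and the summand indexed by $c$ is the group of reduced chains on $(S^1)^{\wedge S}/G_c$. In the same way $\Z[(\SP^\infty W)^r]=\mathrm{Sym}(\bigoplus_aM_a)^{\otimes r}$ splits according to $\nu$, and $\mu$ respects these splittings. This also proves ``only if''.

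Next, $\partial I^S/G_c$ is connected for $|S|\ge2$, so $\pi_1(\GP^nW)$ is generated by the circles of $F_1$, which is a wedge of $r$ copies of $W$. Since each orbit has at least two points, any two of these circles lift to different factors of $W^n$, and so they commute. (This is Smith's argument, as used in \cite{kt}.) They map to a basis of $H_1(W)^r$, so $\mu_W$ is bijective on $\pi_1$.

Finally, trivialize $L=\Z[\pi_1]$ on each cone of the target and pull these trivializations back to the source. By (\ref{untwist}), the map induced by $\mu_W$ on the $L$-homology of the filtration pairs is $\phi_*\otimes L_0$. Under the stated hypothesis on $\phi_*$, induction along the filtration shows that the relative $L$-homology of $\mu_W$ vanishes in degrees $\le k+1$.
\end{proof}

\begin{proposition}\label{criterion}
Each of the conditions (i) and (ii) of Theorem \ref{main0} holds if and only if $\Gamma$ is $k$-full and
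\begin{equation}\tag{$V_k$}
h_i(G_c)=0\quad\text{for every colouring $c$ of size $>k$ and every $i\le k$.}
\end{equation}
\end{proposition}

\begin{proof}
Assume (i), and take $A$ infinite. Then $\pi_i(\GP^nW)=0$ for $2\le i\le k$. Since $(\SP^\infty W)^r$ is aspherical, $\mu_W$ is $(k+1)$-connected and Lemma \ref{compare} applies.

If some $|\Omega_j|\le k$, a family $\nu$ using $|\Omega_j|+1$ distinct colours in the $j$-th factor is not the content of any colouring. This contradicts the surjectivity of $\phi_i$ for $i\le k+1$. An injective colouring $c$ has $G_c=1$, and $h_{|S|}(G_c)=\Z$ maps isomorphically to the summand indexed by its content. So two injective colourings of size $\le k$ with the same content lie in one $\Gamma$-orbit. Hence $\Gamma$ is $k$-full. If $i\le k<|S|$ then $h_i(Y_\nu)=0$, so the injectivity of $\phi_i$ gives $(V_k)$.

Conversely, let $\Gamma$ be $k$-full and satisfy $(V_k)$, and let $A$ be arbitrary. In each size $\le k$, every $\nu$ is the content of exactly one orbit $[c]$, and $G_c=Y_\nu$. The summands of size $>k$ vanish in degrees $\le k$ on both sides. So $\phi_i$ is bijective for $i\le k$. The target of $\phi_{k+1}$ comes from the families $\nu$ of sum $k+1$ with all $\nu_{j,a}\le1$. Each of these is the content of a colouring, because $|\Omega_j|>k$, and that colouring has $G_c=1$. So $\phi_{k+1}$ is onto. Lemma \ref{compare}, Proposition \ref{reduction} and the Dold--Thom theorem now give (i).

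As for (ii), all the groups $G_c$ already occur with $n$ colours. Let $\Gamma$ be $k$-full and $i\le k$. A summand $h_i(G_c)$ of $H_i(\GP^nW)$ is torsion free if $|S|\le k$, and it is finite if $|S|>k$. So the torsion condition in (ii) is equivalent to $(V_k)$.
\end{proof}

\begin{lemma}\label{low}
Conditions $(V_1)$ and $(V_2)$ always hold. Condition $(V_3)$ holds if and only if, for every $S$ with $|S|\ge4$, the group $\Gamma^S$ is generated by elements which are not $|S|$-cycles.
\end{lemma}

\begin{proof}
Apply Lemma \ref{basic}(a), (c) and (d). If $G_c$ is transitive, then $c$ is constant and $G_c=\Gamma^S$. If $\Gamma^S$ is intransitive, it contains no $|S|$-cycle.
\end{proof}

\begin{lemma}\label{alternating}
Let $k\ge2$. If $\Gamma$ contains the alternating group $\Al(\Omega_j)$ and $|\Omega_j|>k$ for every $j$, then $(V_k)$ holds.
\end{lemma}

\begin{proof}
Let $c$ have size $|S|>k$, and write $Y_\nu=\prod Y_j$ with $Y_j$ acting on $S\cap\Omega_j$. Then $\prod Y_j^+\subset G_c\subset\prod Y_j$. By Lemma \ref{basic}(b) we may assume that $G_c$ contains no transposition. If $Y_j\ne1$, then $\Omega_j\setminus S$ has at most one point: otherwise a transposition in $Y_j$ times a transposition of $\Omega_j\setminus S$ would lie in $\Gamma$. So $|S\cap\Omega_j|\ge k$ for each of the $u$ indices $j$ with $Y_j\ne1$. By Lemma \ref{basic}(f),
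$$\R^S/G_c\cong\R^{|S|-u}\times(\R^u/E),\qquad E=G_c\big/\textstyle\prod Y_j^+\subset\{\pm1\}^u.$$
If $u\le1$, then $E$ is trivial and the one-point compactification is a sphere of dimension $|S|>k$. If $u\ge2$, it is the $(|S|-u)$-fold suspension of a connected space, and $|S|-u\ge u(k-1)\ge k$.
\end{proof}

We now exhibit failures in degrees $3$, $4$ and $5$.

\begin{example}\label{projective}
Let $p\ge5$ be prime and $q=2^p$. The group $\Gamma=P\Gamma L_2(q)=PGL_2(q)\rtimes\Z_p$ acts on the projective line with $t(\Gamma)=3$. Let $S$ be an orbit of length $p$ of the Frobenius automorphism. Then $\Gamma^S$ is transitive of prime degree, so its non-trivial normal subgroups are transitive. But $|PGL_2(q)|=q(q^2-1)\equiv6\pmod p$ is prime to $p$, so the stabilizer of $S$ in $PGL_2(q)$ acts trivially on $S$. Hence $\Gamma^S=\Z_p$ and $(V_3)$ fails. Lemma \ref{compare} shows that the failure is visible on a single circle; for instance $\pi_3\big((S^1)^{33}/P\Gamma L_2(32)\big)\ne0$.

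In contrast, $PGL_2(q)$ satisfies $(V_3)$ for every prime power $q$. If $g$ moves a point $x$, there is an element $w$ which fixes $x$ and conjugates $g$ to $g^{-1}$. For semisimple $g$, take the element fixing $x$ and exchanging the two fixed points of $g$ over $\overline{\F}_q$. For $g(z)=z+b$, take $w(z)=2x-z$. Both $w$ and $gw$ act as reflections on the cycle of $g$ through $x$, so Lemma \ref{low} applies.
\end{example}

\begin{example}\label{m11}
The group $M_{11}$ is sharply $4$-transitive on $11$ points and contains an element $g$ of cycle type $1^34^2$. Let $(x_1x_2x_3x_4)$ be a cycle of $g$. A unique $\tau\in M_{11}$ acts on these four points as $(x_1x_3)$. It fixes at most three points in all, so it moves some fixed point $y$ of $g$. Give the $x_i$ one colour and $y$ another. Then $G_c$ contains the $4$-cycle but not $(x_1x_3)$, so $G_c=\Z_4$ and $h_4(G_c)=\Z_2$ by Example \ref{cyclic}. Thus $M_{11}$ fails $(V_4)$.

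Now $M_{11}$ is a point stabilizer in $M_{12}$. Giving the twelfth point a new colour turns any colouring $c$ for $M_{11}$ into a colouring $c'$ for $M_{12}$, with
\begin{equation}\label{shift}
h_{i+1}(G_{c'})\cong h_i(G_c).
\end{equation}
So the $5$-transitive group $M_{12}$ fails $(V_5)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main0}]
By Proposition \ref{criterion}, Lemma \ref{low} and the two examples, it remains to show that a $k$-full group with $k\ge6$ satisfies $(V_k)$. Such a group is $6$-transitive on each $\Omega_j$. So its commutator subgroup $\Gamma'$ lies in $\prod\Al(\Omega_j)$ and maps onto each factor.

By Goursat's lemma, the image of $\Gamma'$ in $\Al(\Omega_i)\times\Al(\Omega_j)$, $i\ne j$, is either everything or the graph of an isomorphism. As the degrees are at least $7$, such an isomorphism would come from a bijection $\Omega_i\to\Omega_j$. The graph of that bijection would be the unique shortest $\Gamma'$-orbit on $\Omega_i\times\Omega_j$, hence $\Gamma$-invariant, contrary to fullness. A subgroup of a product of non-abelian simple groups which maps onto each factor and each pair of factors is the whole product. So $\Gamma\supset\prod\Al(\Omega_j)$, and Lemma \ref{alternating} concludes the proof.
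\end{proof}

\section{Permutation Products for the Mathieu Groups}\label{mathieu}

In this section we complete the proof of Theorem \ref{main1}. The missing step is the following.

\begin{proposition}\label{sporadic}
The groups $M_{12}$, $M_{23}$ and $M_{24}$ satisfy $(V_4)$. The group $M_{24}$ does not satisfy $(V_5)$.
\end{proposition}

We use these standard facts, for which see \cite[Chapters 10 and 11]{cs} and \cite{atlas}. We regard $M_{23}$ as the stabilizer of a point $\infty$ in $M_{24}$.

\begin{itemize}
\item $M_{24}$ preserves the Golay code, whose words are sets of size $0$, $8$ (octads), $12$ (dodecads), $16$ and $24$. Modulo the code, each set is congruent either to a unique set of size $\le3$, or to exactly six $4$-sets (tetrads), which are disjoint.
\item The stabilizer of an octad is $AGL_4(2)=2^4\rtimes\Al_8$. It acts affinely on the complement and as $\Al_8$ on the octad. The stabilizer of a dodecad is $M_{12}$.
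\item $M_{24}$ induces $\Sy_6$ on every $6$-set, and $M_{12}$ induces $\Sy_6$ or $PGL_2(5)$. On $8$-sets and $9$-sets, $M_{12}$ induces $Q_8\rtimes\Aut(Q_8)$ and $AGL_2(3)$. On $8$-sets and $9$-sets of its $11$ points, $M_{11}$ induces $GL_2(3)$ (acting on non-zero vectors) and $3^2\rtimes SD_{16}$.
\item The non-trivial elements of prime power order in $M_{24}$ have cycle types
$$1^82^8,\ 2^{12},\ 1^63^6,\ 3^8,\ 1^42^24^4,\ 2^44^4,\ 4^6,\ 1^45^4,\ 1^37^3,\ 1^22^14^18^2,\ 1^211^2,\ 1^123^1.$$
Each type of order $4$ is a single class, and the centralizer of an element of type $4^6$ has order $96$.
\item Each element of order $4$, $5$ or $8$ in $M_{12}$ or $M_{23}$ lies in a subgroup $M_{11}$ whose non-trivial orbits have size $11$ or $12$. The cycle types in these two actions of $M_{11}$ are
$$\begin{array}{c|ccccc}
\text{order}&2&3&4&5&8\\ \hline
11\text{ points}&1^32^4&1^23^3&1^34^2&1^15^2&1^12^18^1\\
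12\text{ points}&1^42^4&1^33^3&2^24^2&1^25^2&4^18^1
\end{array}$$
\end{itemize}

\subsection{Normalizers of cyclic subgroups}

\begin{lemma}\label{sixcycles}
Let $g\in M_{24}$ have type $4^6$, and let $K$ be the normalizer of $\langle g\rangle$. Then $K/\langle g\rangle$ acts faithfully on the six cycles of $g$ as $\Sy_2\wr\Sy_3$. The transpositions in this group are induced by elements inverting $g$.
\end{lemma}

\begin{proof}
First, an element which centralizes $g$ and preserves each cycle is a power of $g$. If not, multiplying it by a power of $g$ and then passing to a power gives an involution of this kind which fixes a cycle pointwise. That involution fixes exactly $8$ points and agrees with $g^2$ on the other $16$. Its product with $g^2$ would fix exactly $16$ points, which is impossible.

Second, suppose that $w$ inverts $g$, that $w$ preserves exactly $a>0$ cycles, and that $w^2$ preserves all of them. Then $w^2$ is a power of $g$ with a fixed point, so $w^2=1$. The dihedral group $\langle g,w\rangle$ has $3+a/2$ orbits. By Burnside's lemma this number is $(24+2e)/8$, where $e\in\{0,8,16\}$ is the total number of fixed points of $w$ and $gw$. Hence $a=4$.

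These two remarks show that $K/\langle g\rangle$ embeds in $\Sy_6$. It has order $48$, because $g$ is conjugate to $g^{-1}$, so it is $\Sy_4\times\Sy_2$ or $\Sy_2\wr\Sy_3$. A $3$-cycle would lift to an element of order $3$ which centralizes $g$ and fixes $12$ points. This excludes the first group. The second is generated by its transpositions, which are conjugate, and its double transpositions. The latter centralize $g$ by the second remark, so the former invert it.
\end{proof}

\begin{lemma}\label{twocycles}
Let $\Gamma$ be $M_{12}$, $M_{23}$ or $M_{24}$, and let $g\in\Gamma$ have prime power order. Let $C,C'$ be cycles of $g$, possibly equal, with $|C|\ge|C'|$ and $|C\cup C'|\ge6$. Then some $w\in\Gamma$ preserves $C$ and $C'$ and is such that neither $w$ nor $gw$ is transitive on $C$.
\end{lemma}

\begin{proof}
Identify $C$ with $\Z/p^a$ so that $g$ acts as $x\mapsto x+1$; note that $|C|\ge3$. It suffices to find $w$ preserving $C$ and $C'$ and acting on $C$ as $x\mapsto ux+b$, where $u\not\equiv1\pmod p$ if $p$ is odd and $u\equiv-1\pmod4$ if $p=2$. Indeed, such a map has a fixed point if $p$ is odd, and it induces an involution of $\Z/4$ if $p=2$. An element of $M_{24}$ with a fixed point may be taken to lie in $M_{23}$. We go through the possible orders of $g$.

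\textit{Order $3$.} Here $S=C\cup C'$ has six points. We claim that $\Gamma^S$ contains $\Al_6$ or equals $PGL_2(5)$. Only $M_{23}$ needs an argument. Either $S\cup\{\infty\}$ lies in an octad, or it is congruent to a $3$-set meeting it in one point. In the second case that point is fixed by $g$, so it is $\infty$, and $S$ lies in an octad missing $\infty$. In both cases the octad stabilizer proves the claim. Both $\Al_6$ and $PGL_2(5)$ contain an element which inverts $g|_S$ and preserves its two cycles (for the latter see Example \ref{projective}).

\textit{Orders $11$ and $23$.} There are at most two cycles of each length, so the subgroups $11{:}5$ and $23{:}11$, having odd order, preserve all cycles.

\textit{Order $7$.} The subgroup $7{:}3$ of $M_{23}$ has $(23+6\cdot2+14\cdot5)/21=5$ orbits. These must be the five cycles of $g$.

\textit{Order $5$.} The dihedral subgroup of order $10$ in $M_{11}$ has $3$ orbits on $11$ points and $4$ orbits on $12$ points. Again these are the cycles of $g$.

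\textit{Order $8$.} On each orbit of $M_{11}$ the cycles of $g$ have distinct lengths. So they are all preserved by $SD_{16}\subset M_{11}$, which provides $u=3$.

\textit{Order $4$.} Here $C'$ is not a fixed point. If $g\in M_{11}$, we may take $g$ in the dihedral group of monomial matrices in $GL_2(3)$. This group preserves both $4$-cycles on $11$ points. On $12$ points it has $(12+5\cdot4)/8=4$ orbits, which are the cycles of $g$.

An element of type $2^44^4$ is obtained in $AGL_4(2)$ as the product of a linear transvection and a translation which does not commute with it. These two involutions generate a dihedral group whose five involutions each fix $8$ of the $24$ points. So that group has $8$ orbits, which are the cycles of $g$.

For type $4^6$ use Lemma \ref{sixcycles}, since any two cycles are both preserved by one of the three transpositions.
\end{proof}

\subsection{Transitive groups of degree $8$, $9$ and $16$}

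Let a finite group $G$ act orthogonally on a sphere $\Sigma$ of dimension at least $3$. The equivariant homology spectral sequence \cite[VII.7]{brown} gives an exact sequence
$$H_2(G)\longrightarrow H_2(\Sigma/G)\longrightarrow\mathcal A\longrightarrow H_1(G),\qquad \mathcal A=E^2_{0,1}.$$
The first map kills the image of $H_2(H)$ for every subgroup $H$ having a fixed point. The group $\mathcal A$ is generated by symbols $[g,y]$ with $gy=y$, and $[g,y]$ maps to the class of $g$. A symbol is additive in $g\in G_y$, is invariant under conjugation, and depends only on the component of $y$ in the fixed set $\Sigma^g$. In particular, if $\Sigma^g$ is connected, then the symbol depends only on the conjugacy class of $g$, and it vanishes when $g$ lies in the commutator subgroup of a group having a fixed point. The $p$-primary part of $\mathcal A$ is generated by the symbols of $p$-elements.

\begin{lemma}\label{seven}
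Let $G$ be $AGL_2(3)$ or $3^2\rtimes SD_{16}$ in degree $9$; or $2^4\rtimes\Al_8$ or $2^4\rtimes\Al_7$ in degree $16$; or $GL_2(3)$ or $Q_8\rtimes\Aut(Q_8)$ in degree $8$. If $p$ is the prime dividing the degree, then $h_4(G)$ has no $p$-torsion.
\end{lemma}

\begin{proof}
By (\ref{susp}), $h_4(G)=H_2(\Sigma/G)$, and we use the exact sequence above.

\textit{Degree $9$.} Write $G=V\rtimes G_0$ with $V=\F_3^2$. The group $G_0$ has cyclic Sylow $3$-subgroups, and it contains $-1$ and an element of determinant $-1$. So $H_2(G_0)$, $H_1(G_0;V)$ and $H_0(G_0;\Lambda^2V)$ have no $3$-torsion, and hence neither has $H_2(G)$. A non-trivial $3$-element of $G$ has order $3$, has at least three cycles, and is conjugate to its inverse. Its symbol is therefore zero.

\textit{Degree $16$.} Write $G=V\rtimes G_0$ with $V=\F_2^4$. The $3$-cycles of $G_0$ fix no non-zero vector of $V^*$. A $1$-cocycle with values in $V^*$ can be normalized to vanish on one $3$-cycle. It then vanishes on every $3$-cycle commuting with that one, and by iteration on all $3$-cycles, since there are at least $7$ letters. Thus $H^1(G_0;V^*)=0$, and dually $H_1(G_0;V)=0$. Also $H_0(G_0;\Lambda^2V)=0$, because $V$ is irreducible and $G_0$ is too large to lie in $Sp_4(2)$. So $H_2(G)$ is the image of $H_2(G_0)$, and $G_0$ has a fixed point on $\Sigma$.

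An element of order $2$ or $4$ has a connected fixed set in $\Sigma$. Its orbits in $V$ span proper affine subspaces, so, being a $2$-element, it preserves an affine hyperplane. The stabilizer of a hyperplane is $2^3\rtimes(2^3\rtimes GL_3(2))$ or $2^3\rtimes GL_3(2)$. It is perfect and has a fixed point on $\Sigma$, so the symbol vanishes. An element $g$ of order $8$ has two cycles on $V$ and fixes two points of $\Sigma$. Both points are fixed by the group $SD_{16}$ from the proof of Lemma \ref{twocycles}, which is generated by elements of order $2$ and $4$. So the symbols of $g$ vanish too.

\textit{$G=GL_2(3)$.} Here $H_2(G)=0$, as the Sylow subgroups are semidihedral or cyclic. Elements of order $8$ have no fixed point on $\Sigma$. An element of order $4$ has two, and both are fixed by a conjugate of the monomial group. That group is generated by non-central involutions and contains $-1$ as a commutator. All involutions have connected fixed sets, and the non-central ones are conjugate. So the $2$-part of $\mathcal A$ is generated by one symbol of order at most $2$, whose image in $H_1(G)$ is detected by the determinant. Hence this $2$-part injects into $H_1(G)$.

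\textit{$G=Q_8\rtimes\Aut(Q_8)$, acting on $Q_8$.} Split $\R^8$ into the even and the odd functions on $Q_8$. The normal subgroup $E=\{\pm1\}\times\mathrm{Inn}(Q_8)$ acts trivially on the first copy of $\R^4$ and by even sign changes on the second. The quotient $G/E=\Sy_4$ permutes the four pairs $\{\pm x\}$. The map
$$(x_i)\longmapsto\Big(\big(|x_i|-\tfrac14\textstyle\sum_j|x_j|\big)_i\,,\ \mathrm{sign}(x_1x_2x_3x_4)\min_j|x_j|\Big)$$
identifies the quotient of the second $\R^4$ by $E$ with $U\oplus\varepsilon$. Here $U$ is the standard $3$-dimensional representation of $\Sy_4$ and $\varepsilon$ is the parity of a permutation of $Q_8$. Since $G$ contains odd permutations, $\varepsilon$ is the sign representation of $\Sy_4$. Thus $h_4(G)=H_2(\Sigma'/\Sy_4)$, where $\Sigma'$ is the unit sphere of $U\oplus U\oplus\varepsilon$.

The subgroup $\Al_4$ has a fixed point on $\Sigma'$, and $H_2(\Al_4)\to H_2(\Sy_4)$ is onto. The $4$-cycles have no fixed point, and the involutions have connected fixed sets. Double transpositions are commutators in $\Al_4$, while transpositions are non-zero in $H_1(\Sy_4)$. The conclusion follows as in the previous case.
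\end{proof}

\begin{proof}[Proof of Proposition \ref{sporadic}]
Let $c$ be a colouring of size $|S|\ge5$ and put $G=G_c$. If $|S|=5$, then $\Gamma^S=\Sy_5$; for $M_{23}$ this follows by considering $S\cup\{\infty\}$ in $M_{24}$. So $G$ is a Young subgroup and $h_i(G)=0$ for $i\le4$. From now on let $|S|\ge6$. By Lemma \ref{basic}(a) and (c) we may assume $\omega\le2$.

The group $G$ is generated by the restrictions of elements $g\in\Gamma$ of prime power order. If such a restriction has only $\omega$ cycles, they are the orbits of $G$, and Lemma \ref{twocycles} writes it as a product of two elements of $N(G)$. Hence $G=N(G)$ and $h_i(G)=0$ for $i\le\omega+2$. This settles every colouring with $\omega\ge2$.

It remains to consider $h_4(G)$ for transitive $G=\Gamma^S$. Let $P$ be a Sylow $p$-subgroup of $G$. If $P$ is intransitive, colour $S$ by its orbits. The resulting group contains $P$ and has $h_4=0$, so $h_4(G)$ has no $p$-torsion by Lemma \ref{basic}(e). If $P$ is transitive, then $|S|$ is a power of $p$. The case $|S|=p$ follows from Example \ref{cyclic} and Lemma \ref{basic}(e). This leaves $|S|=8,9,16$. For $M_{12}$ these cases are covered by Lemma \ref{seven}. For $M_{23}$ and $M_{24}$ we identify $G$ as follows.

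Let $|S|=9$. Then $S$ is congruent to a set $T$ of size $1$ or $3$. The invariant set $S\cap T$ must be empty, so $S\cup T$ is a dodecad. Therefore $G=AGL_2(3)$ for $M_{24}$, and $G=3^2\rtimes SD_{16}$ for $M_{23}$ when $\infty\in T$. When $\infty\notin T$, the group $G$ comes from the action of $M_{11}$ on $12$ points. A Sylow $3$-subgroup has four orbits in that action and no fixed point, as $9\nmid660$. So it has no orbit of length $9$, and this case does not arise.

Let $|S|=8$. If $S$ is an octad, then $G=\Al_8$ and $h_4(G)=0$ by Lemma \ref{basic}(f). If $S$ is congruent to a pair, it meets that pair in a point fixed by $G$, which is excluded. Otherwise $S$ meets the six tetrads congruent to it in $2,2,2,2,0,0$ points. For $M_{24}$, let $T$ be a tetrad with $S\cap T=\{x,y\}$. The symmetric difference of $S$ and $T$ is an octad, and a translation in its stabilizer induces the transposition $(xy)$ on $S$. So $h_4(G)=0$. For $M_{23}$, the tetrad $T$ containing $\infty$ is invariant and hence misses $S$. Then $S\cup T$ is an invariant dodecad, and $G=GL_2(3)$.

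Let $|S|=16$. Applying the same three alternatives to the complement of $S$, we see that $G$ is transitive only if this complement is an octad. Then $G$ is $2^4\rtimes\Al_8$ or $2^4\rtimes\Al_7$. Lemma \ref{seven} now completes the proof of $(V_4)$.

Finally let $g\in M_{24}$ have type $4^6$. Choose one cycle from each of the three blocks of $\Sy_2\wr\Sy_3$, and give these cycles three different colours. By Lemma \ref{sixcycles}, $\langle g\rangle$ is its own normalizer in the stabilizer $\Gamma_c$, so it is a Sylow $2$-subgroup of $\Gamma_c$. The sign $\chi$ of the regular representation of $\Gamma_c$ therefore has $\chi(g)=-1$. Any element with $\chi=-1$ has a power conjugate to $g$, and so has exactly three cycles on $S$. Thus $\chi$ factors through $G_c/N(G_c)$, and $h_5(G_c)\ne0$ by Lemma \ref{basic}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{criterion}, $\rho(\Gamma)$ is the largest $k\le t(\Gamma)$ for which $(V_k)$ holds. Lemma \ref{low} settles the case $t(\Gamma)\le3$, and Lemma \ref{alternating} settles the symmetric and alternating groups. Proposition \ref{sporadic} and Example \ref{m11} give $\rho=4$ for $M_{12}$, $M_{23}$ and $M_{24}$. The group $M_{11}$ fails $(V_4)$, and it satisfies $(V_3)$ by (\ref{shift}).
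\end{proof}

\section{Fat diagonals and their homotopy groups}\label{fat}

We finish with the proof of Theorem \ref{main2}. Let $2\le d\le n/2$ and write $n=qd+s$ with $0\le s<d$. Put
$$\lambda=\lfloor n/d\rfloor+\lceil n/d\rceil-1=\begin{cases}2q&\text{if }s>0,\\ 2q-1&\text{if }s=0,\end{cases}$$
so that $3\le\lambda\le n$. Let $R=\Z[t]/(t^d)$, graded by giving $t$ weight $1$.

\begin{lemma}\label{fatwedge}
For every wedge of circles $W$, the map $\iota_W$ is $(\lambda-1)$-connected.
\end{lemma}

\begin{proof}
Put $B=B_d(W,n)$. It contains $\SP^{n-d}W$. Model $W$ by a simplicial set with one vertex. The map
$$W\times\SP^{n-d}W\longrightarrow B,\qquad(x,\zeta)\longmapsto dx+\zeta,$$
is onto on simplices, and hence on $\pi_1$. Each of the two factors is mapped into $\SP^{n-d}W$, because $d\le n-d$. So $\pi_1(\SP^{n-d}W)\to\pi_1(B)$ is onto. Its composite with $\iota_*$ is bijective, as $n-d\ge2$. Therefore $\iota_W$ is bijective on $\pi_1$, as in \cite{kt}.

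Filter $\SP^\infty W$ by the subspaces $Z_j=B\cup\SP^jW$ for $j\ge n-d$, starting from $Z_{n-d}=B$. We obtain $Z_j$ from $Z_{j-1}$ by attaching the contractible complexes
$$D=\prod_a\SP^{j_a}(I),\qquad\sum_aj_a=j,$$
along subcomplexes $D'$. By (\ref{untwist}), it suffices to show that $H_l(D,D')=0$ for $l<\lambda$.

If $j>n$, then $H_*(D,D')$ is $h_*$ of a Young subgroup of $\Sy_j$, and so it vanishes below degree $j>\lambda$.

If $n-d<j\le n$, the basepoint has multiplicity $n-j<d$ on the interior of $D$. Hence $D/D'=\bigwedge_aQ_{j_a}$, where $Q_e$ is the quotient of the simplex $\{0\le x_1\le\dots\le x_e\le1\}$ by the faces on which $x_1=0$, or $x_e=1$, or $d$ coordinates agree. The $l$-cells of $Q_e$ correspond to the sequences $(e_1,\dots,e_l)$ of multiplicities, with $1\le e_i<d$ and $\sum e_i=e$. Its reduced cellular chain complex is the weight $e$ part of the normalized bar complex computing $\mathrm{Tor}^R_*(\Z,\Z)$.

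Now $\Z$ has a free resolution over $R$ whose maps are alternately $t$ and $t^{d-1}$. So $\tilde H_*(Q_e)$ is $\Z$ in degree $2b+\epsilon$ if $e=bd+\epsilon$ with $\epsilon\in\{0,1\}$, and it is zero otherwise. By the K\"unneth theorem, $H_l(D,D')\ne0$ implies
$$j=bd+u,\qquad l=2b+u$$
for some integers $b,u\ge0$. Since $j\le n$ we have $b\le q$. If $b=q$, then $l\ge2q\ge\lambda$. If $b\le q-1$, then
$$l=j-b(d-2)\ \ge\ (n-d+1)-(q-1)(d-2)=2q-1+s\ \ge\ \lambda.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{fatwedge} and Proposition \ref{reduction}, $\iota_X$ is $(\lambda-1)$-connected for every connected $X$. The Dold--Thom theorem then gives $\pi_i(B_d(X,n))\cong H_i(X)$ for $1\le i\le\lambda-2$, which is the stated range.

For sharpness put $B=B_d(S^1,n)$. The computation that follows is the one underlying the work of Hesselholt and Madsen on truncated polynomial algebras \cite{hm}. The standard simplicial circle has $l+1$ simplices in degree $l$. So the $l$-simplices of $\SP^nS^1$ are the tensors $t^{e_0}\otimes\dots\otimes t^{e_l}$ with $\sum e_i=n$, and those of $B$ are the ones with some $e_i\ge d$. Thus $H_*(\SP^nS^1,B)$ is the weight $n$ part of the Hochschild homology of $R$. This is computed by the periodic complex
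$$R\xleftarrow{\ 0\ }R\xleftarrow{\ dt^{d-1}\ }R\xleftarrow{\ 0\ }R\xleftarrow{\ dt^{d-1}\ }\cdots,$$
whose generator in degree $2b+\epsilon$, $\epsilon\in\{0,1\}$, has weight $bd+\epsilon$. We read off that $H_\lambda(\SP^nS^1,B)$ is $\Z$ if $s>0$ and $\Z_d$ if $s=0$.

Since $\SP^nS^1\simeq S^1$ \cite{morton} and $\lambda\ge3$, it follows that $H_{\lambda-1}(B)\ne0$. If $\pi_{\lambda-1}(B)$ were zero, then $\iota:B\to\SP^\infty S^1\simeq S^1$ would be $\lambda$-connected, and $H_{\lambda-1}(B)$ would vanish. Hence $\pi_{\lambda-1}(B)\ne0$, whereas $H_{\lambda-1}(S^1)=0$.
\end{proof}

\end{document}
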